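\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the uniform estimates\\ for hitting times of Bessel processes\footnotetext{2020 MS Classification: Primary 60J65; Secondary 60J60. {\it Key words and phrases}: Bessel process, first hitting time, Bessel bridge, coupling.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q_x^{(\mu)}(t)$ be the density of the time at which a Bessel process of index $\mu\in\R$, started at $x>1$, first reaches $1$. We give a short proof of the sharp two-sided estimates of $q_x^{(\mu)}(t)$ due to Byczkowski, Ma\l{}ecki and Ryznar. A coupling shows that, once explicit factors are removed, the logarithm of the density is Lipschitz in $x$ with constant $C/\sqrt t$. A martingale gives the exact value of a Gaussian average of the same function, and the estimates follow. The argument uses no Bessel functions and treats all $\mu$, $x$ and $t$ at once.
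\end{abstract}

\section{Introduction}

The distance of an $n$-dimensional Brownian motion from the origin is a {\it Bessel process} of index $n/2-1$. Passage times of Bessel processes therefore describe when a Brownian path first meets a ball. They also enter the formulas for the Poisson kernel of a hyperbolic half-space \cite{BR} and for the heat kernel of the Bessel operator on a half-line \cite{BM}. In these problems one needs bounds that are uniform in time and in the starting point.

Let $R^{(\mu)}$ be a Bessel process of index $\mu\in\R$ started at $x>1$, and let $q_x^{(\mu)}$ be the density on $(0,\infty)$ of
$$T_1^{(\mu)}=\inf\{t>0:\ R^{(\mu)}_t=1\}.$$
Other levels below the starting point reduce to this one by scaling. Our aim is a short proof of the main theorem of Byczkowski, Ma\l{}ecki and Ryznar \cite[Theorem 2]{BMR}.

\begin{center}
{\bf Uniform estimate of the hitting time density.}
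\end{center}
For all $x>1$ and $t>0$, with $\lambda=x-1$,
\begin{align}
q_x^{(\mu)}(t)&\approx \frac{\lambda}{1+x^{2\mu}}\,\frac{e^{-\lambda^2/2t}}{t^{3/2}}\,\frac{x^{2|\mu|-1}}{(t+x)^{|\mu|-1/2}},\qquad \mu\neq0,\label{main}\\
q_x^{(0)}(t)&\approx \lambda e^{-\lambda^2/2t}\,\frac{(x+t)^{1/2}}{x\,t^{3/2}}\,
\frac{1+\log x}{(1+\log(1+\frac tx))(1+\log(t+x))}.\label{main0}
\end{align}
The last denominator in (\ref{main}) is printed in \cite{BMR} as $t^{|\mu|-1/2}+x^{|\mu|-1/2}$. This is equivalent when $|\mu|\ge1/2$ and is a misprint otherwise (see Remark \ref{rem:misprint}).

For Brownian motion, earlier bounds with different constants in the two Gaussian factors are due to Grigor'yan and Saloff-Coste \cite{GS}. The proof in \cite{BMR} starts from an integral formula of \cite{BR} that involves the complex zeros of the Macdonald function $K_\mu$. It estimates the kernel of that formula and then considers several ranges of $x/t$, with separate arguments for half-integer and zero indices. Hamana and Matsumoto \cite{HM} studied the density as $t\to\infty$ with $x$ fixed. Uchiyama \cite{U} found its exact asymptotic form uniformly in $x$, using Laplace inversion, a decomposition of Bessel processes and a lemma of \cite{BMR} in three different regions. His asymptotics are finer than two-sided bounds, and we do not recover them.

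We begin with the known expression of $q_x^{(\mu)}$ as an expectation over a three-dimensional Bessel bridge, found in Ichiba and Kardaras \cite{IK} and in \cite[Section 1]{U}. Uchiyama remarks that a direct evaluation of this expectation seems hard unless $x/t$ is large. We divide it by an explicit harmonic function and prove two facts about the quotient. It changes by at most a bounded factor over distances of order $\sqrt t$ (Lemma \ref{lem:lip}), and certain averages of it over windows of that width are known exactly (Lemma \ref{lem:id}). Together they determine its size at every point.

The tools are borrowed. Dividing by a positive harmonic function is a standard device in heat kernel estimates; see \cite{IKO} for potentials like ours. Formula (\ref{ET}) below is of the type introduced by Elworthy and Truman \cite{ET}, and logarithmic derivatives of heat kernels on manifolds with a pole are studied in \cite{A,LT}. Synchronous coupling and exponential tilting are classical. What we add is the pathwise bound in Lemma \ref{lem:lip} and its combination with Lemma \ref{lem:id}.

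Section 2 introduces the auxiliary functions and the bridge formula, and Section 3 proves the estimates. Two elementary lemmas on an ordinary differential equation are proved in the Appendix.

We write $F\approx G$ if $c\,G\le F\le C\,G$. The letters $c$ and $C$ stand for positive constants that depend only on $\mu$ and may change from one occurrence to the next.

\section{Preliminaries}

\subsection{Auxiliary functions}

Put $\nu=|\mu|$ and
$$V(r)=\frac{\nu^2-1/4}{(1+r)^2},\qquad r\ge0.$$
For $z\ge0$ let $f_z$ be the solution of
$$f_z''=(V+z^2)f_z,\qquad f_z(0)=0,\quad f_z'(0)=1,$$
and let $g_z(r)=f_z(r)/r$. The function $g_z$ is smooth on $[0,\infty)$, and
\begin{equation}\label{gz}
g_z''+\frac2r\,g_z'=(V+z^2)g_z,\qquad g_z(0)=1,\quad g_z'(0)=0 .
\end{equation}
We abbreviate $f=f_0$, $g=g_0$ and $b=f'/f$. Explicitly,
$$f(r)=\sqrt{1+r}\;\frac{\sinh(\nu\log(1+r))}{\nu},$$
which is read as $\sqrt{1+r}\,\log(1+r)$ when $\nu=0$. For $y\ge1$ set $L(y)=1$ if $\nu>0$ and $L(y)=1+\log y$ if $\nu=0$. The next two lemmas are proved in the Appendix.

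\begin{lem}\label{lem:f}
For $r>0$,
$$g(r)\approx(1+r)^{\nu-1/2}L(1+r),\qquad b(r)\approx\frac1r,\qquad -b'(r)\approx\frac1{r^2}.$$
In particular $f$ is increasing and $b$ is decreasing.
\end{lem}

\begin{lem}\label{lem:fz}
For all $z,r>0$ we have $0<f_z(r)\le Cf(1/z)e^{zr}$. If $r\ge1/z$, then $f_z(r)\approx f(1/z)e^{zr}$.
\end{lem}

\subsection{The Bessel bridge}

Fix $t,r>0$. Let $X$ be the norm of a Brownian bridge in $\R^3$ that goes from a point of norm $r$ to the origin in time $t$. This is the {\it three-dimensional Bessel bridge} from $r$ to $0$. It is positive on $[0,t)$, and by It\^o's formula
\begin{equation}\label{bridge}
dX_s=dB_s+\Big(\frac1{X_s}-\frac{X_s}{t-s}\Big)ds,\qquad X_0=r,
\end{equation}
where $B$ is a linear Brownian motion.

We use the following classical fact (see \cite[Chapters VI and VII]{RY} or \cite[Appendix A.1]{IK}). The first zero of a linear Brownian motion started at $r$ has density $r(2\pi t^3)^{-1/2}e^{-r^2/2t}$. Given that this zero occurs at time $t$, the path on $[0,t]$ has the law of $X$.

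\subsection{Representation of the density}

With $X$ as above, define
\begin{equation}\label{w}
w(t,r)=\frac1{g(r)}\,\E\exp\Big(-\frac12\int_0^tV(X_s)\,ds\Big).
\end{equation}
Since $V$ is bounded and continuous, $w$ is positive and continuous.

Until the time $T$ at which it hits $1$, the Bessel process $R$ is a Brownian motion with the bounded drift $(\mu+\frac12)/R$. By Girsanov's theorem and It\^o's formula for $\log R$, the law of the stopped process has on $\{T<\infty\}$ the density
$$x^{-\mu-1/2}\exp\Big(-\frac12\int_0^{T}V(R_s-1)\,ds\Big)$$
with respect to the law of stopped Brownian motion started at $x$. Conditioning on $T$ and writing $\lambda=x-1$, we obtain the continuous version of the hitting time density:
\begin{equation}\label{rep}
q_x^{(\mu)}(t)=x^{-\mu-1/2}\,\frac{\lambda e^{-\lambda^2/2t}}{\sqrt{2\pi t^3}}\;g(\lambda)\,w(t,\lambda).
\end{equation}

\section{Uniform estimates of the hitting time density}

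\begin{thm}\label{thm:main}
The estimates (\ref{main}) and (\ref{main0}) hold for all $x>1$ and $t>0$. An equivalent form of (\ref{main0}) is
\begin{equation}\label{cases}
q_x^{(0)}(t)\approx
\begin{cases}
\lambda\,\dfrac{e^{-\lambda^2/2t}}{xt}\,\dfrac{1+\log x}{(1+\log\frac tx)(1+\log t)},& t>2x,\\[3ex]
\lambda\,\dfrac{e^{-\lambda^2/2t}}{x^{1/2}t^{3/2}},& t\le2x.
\end{cases}
\end{equation}
\end{thm}

The choice $\mu=n/2-1$ gives the result for Brownian motion, which is \cite[Theorem 3]{BMR}.

\begin{thm}
Let $\sigma^{(n)}$ be the first time at which a Brownian motion in $\R^n$, started at $y$ with $|y|>1$, meets the unit ball. If $n\ge3$, then for all $t>0$
$$\frac{P^y(\sigma^{(n)}\in dt)}{dt}\approx\frac{|y|-1}{|y|}\,\frac{e^{-(|y|-1)^2/2t}}{t^{3/2}}\,\frac1{t^{(n-3)/2}+|y|^{(n-3)/2}}.$$
If $n=2$, the density satisfies (\ref{main0}) with $x=|y|$.
\end{thm}

Theorem \ref{thm:main} rests on two lemmas. The first controls the oscillation of $w$ in the space variable.

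\begin{lem}\label{lem:lip}
For all $t>0$ and $r_1,r_2>0$,
$$|\log w(t,r_2)-\log w(t,r_1)|\le C\,\frac{|r_2-r_1|}{\sqrt t}.$$
\end{lem}

\begin{proof}
We first absorb the factor $1/g$ in (\ref{w}) by a change of measure. Put
$$m(r)=\frac{g'(r)}{g(r)}=b(r)-\frac1r,\qquad \ell(r)=r\,m(r)=r\,b(r)-1 .$$
The function $m$ is continuous on $[0,\infty)$ and vanishes at infinity, so it is bounded. By (\ref{gz}) it satisfies $m'+m^2+2m/r=V$. Hence (\ref{bridge}) and It\^o's formula give
$$d\log g(X_s)=m(X_s)\,dB_s-\frac12m(X_s)^2ds+\frac12V(X_s)\,ds-\frac{\ell(X_s)}{t-s}\,ds .$$
Integrate over $[0,t']$ and let $t'\uparrow t$. The integral of the last term converges because all the others do. As $g(X_t)=g(0)=1$, we get
$$\frac1{g(r)}\exp\Big(-\frac12\int_0^tV(X_s)\,ds\Big)=M\exp\Big(-\int_0^t\frac{\ell(X_s)}{t-s}\,ds\Big),$$
where $M=\exp(\int_0^tm(X_s)dB_s-\frac12\int_0^tm(X_s)^2ds)$. Since $m$ is bounded, $\E M=1$. By Girsanov's theorem, weighting by $M$ adds $m$ to the drift in (\ref{bridge}). Therefore
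\begin{equation}\label{ET}
w(t,r)=\E\exp\Big(-\int_0^t\frac{\ell(Y_s)}{t-s}\,ds\Big),
\end{equation}
where $Y$ is positive on $[0,t)$ and solves
\begin{equation}\label{Y}
dY_s=dB_s+\Big(b(Y_s)-\frac{Y_s}{t-s}\Big)ds,\qquad Y_0=r .
\end{equation}

The noise in (\ref{Y}) is additive and the drift is locally Lipschitz on $[0,t)\times(0,\infty)$. So the solution is determined by the path of $B$, and two solutions with different starting points never meet before time $t$. Let $r_1<r_2$, and let $Y<Z$ be the solutions from $r_1$ and $r_2$ driven by the same $B$. The process
$$D_s=\frac{Z_s-Y_s}{t-s},\qquad 0\le s<t,$$
is positive and differentiable, and
$$D_s'=\frac{b(Z_s)-b(Y_s)}{t-s}\le0 .$$
By Lemma \ref{lem:f}, for every $y>0$,
$$|\ell'(y)|\le b(y)+y|b'(y)|\le\frac Cy\le C\Big(\frac1{\sqrt t}+\frac{\sqrt t}{y^2}\Big)\le C\Big(\frac1{\sqrt t}-\sqrt t\,b'(y)\Big).$$
Integrating over $y\in[Y_s,Z_s]$ and dividing by $t-s$ gives
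$$\frac{|\ell(Z_s)-\ell(Y_s)|}{t-s}\le C\Big(\frac{D_s}{\sqrt t}-\sqrt t\,D_s'\Big).$$
As $0<D_s\le D_0=(r_2-r_1)/t$, it follows that
$$\int_0^t\frac{|\ell(Z_s)-\ell(Y_s)|}{t-s}\,ds\le 2C\sqrt t\,D_0=2C\,\frac{r_2-r_1}{\sqrt t}.$$
This bound holds almost surely and is not random, so (\ref{ET}) proves the lemma.
\end{proof}

The second lemma gives exact averages of $w$.

\begin{lem}\label{lem:id}
For all $t>0$ and $z>0$,
$$\int_0^\infty w(t,r)f(r)f_z(r)\,e^{-r^2/2t}\,dr=\sqrt{\pi/2}\;t^{3/2}e^{z^2t/2}.$$
\end{lem}

\begin{proof}
Let $W$ be a Brownian motion in $\R^3$ started at the origin. By (\ref{gz}), the function $y\mapsto g_z(|y|)$ is $C^2$ on $\R^3$ and its Laplacian is $(V+z^2)g_z$. Hence
$$N_s=g_z(|W_s|)\exp\Big(-\frac{z^2s}2-\frac12\int_0^sV(|W_u|)\,du\Big)$$
is a local martingale. By Lemma \ref{lem:fz}, on $[0,t]$ it is dominated by a multiple of the integrable variable $\exp(z\max_{s\le t}|W_s|)$. Thus $\E N_t=N_0=1$.

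Given $W_t$, the reversed path $s\mapsto W_{t-s}$ is a Brownian bridge from $W_t$ to the origin. So (\ref{w}) turns $\E N_t=1$ into
$$\E\big[g_z(|W_t|)\,g(|W_t|)\,w(t,|W_t|)\big]=e^{z^2t/2}.$$
This is the assertion, because $|W_t|$ has density $\sqrt{2/\pi}\,t^{-3/2}r^2e^{-r^2/2t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\rho=\lambda+\sqrt t$ and $z=\rho/t$. Completing the square in Lemma \ref{lem:id} gives
\begin{equation}\label{avg}
\int_0^\infty G(r)\,e^{-(r-\rho)^2/2t}\,dr=\sqrt{\pi/2}\;t^{3/2},\qquad G(r)=w(t,r)f(r)f_z(r)e^{-zr}.
\end{equation}
Write $r=\rho+u\sqrt t$. We compare the factors of $G(r)$ with those of
$$H=w(t,\lambda)\,f(\rho)\,f(t/\rho).$$
\begin{itemize}
\item By Lemma \ref{lem:lip}, $|\log w(t,r)-\log w(t,\lambda)|\le C(1+|u|)$.
\item The function $f$ is increasing, and $(\log f)'=b\le C/\sqrt t$ on $[\rho,\infty)$. Hence $f(r)\le e^{C|u|}f(\rho)$ for all $r>0$, and $f(r)\ge f(\rho)$ for $u\ge0$.
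\item By Lemma \ref{lem:fz}, $f_z(r)e^{-zr}\le Cf(t/\rho)$ for all $r>0$. For $u\ge0$ we have $r\ge\rho\ge t/\rho=1/z$, and so $f_z(r)e^{-zr}\ge cf(t/\rho)$.
\end{itemize}
Thus $G(r)\le Ce^{C|u|}H$ for all $r>0$, and $G(r)\ge cH$ for $0\le u\le1$. The Gaussian factor in (\ref{avg}) is $e^{-u^2/2}$, so the integral is comparable with $H\sqrt t$. We conclude that $H\approx t$, that is,
$$w(t,\lambda)\approx\frac1{g(\rho)\,g(t/\rho)}.$$
By (\ref{rep}),
\begin{equation}\label{unified}
q_x^{(\mu)}(t)\approx x^{-\mu-1/2}\,\frac{\lambda e^{-\lambda^2/2t}}{t^{3/2}}\;\frac{g(\lambda)}{g(\rho)\,g(t/\rho)} .
\end{equation}

It remains to insert the estimate of $g$. Let $\alpha=1+\rho=x+\sqrt t$ and $\beta=1+t/\rho$. Then $\alpha\beta=x+t+\sqrt t+t/\rho$, and $\sqrt t+t/\rho\le2\sqrt t\le x+t$. Therefore
$$x+t\le\alpha\beta\le2(x+t).$$
Together with $\alpha\ge x$ and $x+t\le\alpha^2\le2x(x+t)$, this gives
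$$(x+t)^{1/2}\le\alpha\le2(x+t),\qquad \Big(\frac{1+t/x}2\Big)^{1/2}\le\beta\le2(1+t/x).$$
Hence $L(\alpha)\approx L(x+t)$ and $L(\beta)\approx L(1+t/x)$, and Lemma \ref{lem:f} yields
$$\frac{g(\lambda)}{g(\rho)\,g(t/\rho)}\approx\Big(\frac x{x+t}\Big)^{\nu-1/2}\frac{L(x)}{L(x+t)\,L(1+t/x)} .$$
Substitute this in (\ref{unified}). For $\mu=0$ we get (\ref{main0}). For $\mu\ne0$ we get (\ref{main}), because $L=1$ and $1+x^{2\mu}\approx x^{\mu+\nu}$. Finally, (\ref{cases}) is equivalent to (\ref{main0}), since $x+t\approx t$ for $t>2x$ and $x+t\approx x$ for $t\le2x$.
\end{proof}

\begin{rem}\label{rem:misprint}
For $|\mu|\ge1/2$ we have $(t+x)^{|\mu|-1/2}\approx t^{|\mu|-1/2}+x^{|\mu|-1/2}$, so (\ref{main}) is the estimate printed in \cite{BMR}. For $0<|\mu|<1/2$ the printed version cannot hold. Indeed, fix $x$ and let $t\to0$. Then $g(\lambda)w(t,\lambda)\to1$ by (\ref{w}), so $t^{3/2}e^{\lambda^2/2t}q_x^{(\mu)}(t)$ has a positive limit, whereas $1/(t^{|\mu|-1/2}+x^{|\mu|-1/2})\to0$. For these indices it is (\ref{main}) that follows from Lemmas 4 and 8 of \cite{BMR}.
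\end{rem}

\section{Appendix}

\subsection{Estimates of $f$}

\begin{proof}[Proof of Lemma \ref{lem:f}]
By the formula for $f$, the ratio of $g(r)$ to $(1+r)^{\nu-1/2}L(1+r)$ is positive and continuous, with finite positive limits at $0$ and at $\infty$. This gives the first estimate.

Let $h(r)=\nu\coth(\nu\log(1+r))$, read as $1/\log(1+r)$ when $\nu=0$. Then
$$b=\frac{\frac12+h}{1+r},\qquad -b'=b^2-V=\frac{\frac12+h+h^2-\nu^2}{(1+r)^2}.$$
We have $h>\nu$. Moreover $rh(r)\to1$ as $r\to0$, and $h(r)\to\nu$ as $r\to\infty$. So $rb(r)$ and $-r^2b'(r)$ are positive and continuous, and both tend to $1$ at $0$ and to $\nu+\frac12$ at $\infty$.
\end{proof}

\subsection{Estimates of $f_z$}

\begin{proof}[Proof of Lemma \ref{lem:fz}]
Let $\varphi=f_z/f$, so that $\varphi(0+)=1$. The Wronskian $f_z'f-f_zf'=f^2\varphi'$ vanishes at $0$ and has derivative $z^2f^2\varphi$. Hence
$$f(r)^2\varphi'(r)=z^2\int_0^rf(y)^2\varphi(y)\,dy .$$
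It follows that $\varphi$ is positive and increasing, and so is $f_z=f\varphi$. Since $f^2\varphi$ increases, we also get $0\le\varphi'(r)/\varphi(r)\le z^2r$. In particular,
\begin{equation}\label{start}
f(1/z)\le f_z(1/z)\le e^{1/2}f(1/z).
\end{equation}
By monotonicity of $f_z$, this proves the upper bound for $r\le1/z$.

For $r\ge1/z$ put $\varepsilon=f_z'/f_z-z=b+\varphi'/\varphi-z$. Then $|\varepsilon(1/z)|\le b(1/z)+z\le Cz$, and the equation for $f_z$ gives
$$\varepsilon'=V-(z+f_z'/f_z)\,\varepsilon .$$
As $f_z'/f_z>0$, we have $|\varepsilon|'\le|V|-z|\varepsilon|$ almost everywhere. Integrating,
$$z\int_{1/z}^\infty|\varepsilon(y)|\,dy\le|\varepsilon(1/z)|+\int_{1/z}^\infty|V(y)|\,dy\le Cz .$$
Therefore
$$f_z(r)=f_z(1/z)\exp\Big(zr-1+\int_{1/z}^r\varepsilon(y)\,dy\Big)\approx f_z(1/z)\,e^{zr},$$
and (\ref{start}) completes the proof.
\end{proof}

\end{document}
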